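\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\PB}{P^B_{i\alpha}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing dissipation in polyconvex thermoviscoelasticity]
{A short proof of the zero-viscosity limits and of weak-strong uniqueness
in polyconvex thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Christoforou, Galanopoulou and
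Tzavaras that polyconvex thermoviscoelasticity converges to smooth solutions of adiabatic
thermoelasticity as the viscosity and the heat conductivity vanish. The error in the relative
entropy balance is treated as a single function of the state. It vanishes to second order
because of the Gibbs relation, and one comparison lemma then bounds it by the relative entropy.
The same estimate gives the zero-viscosity limit at fixed conductivity, weak-strong uniqueness,
and the adiabatic limit for entropy weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

Many systems of conservation laws
\[
\del_t W+\del_\alpha f_\alpha(W)=0
\]
imply a further conservation law, for a scalar quantity $E(W)$. If $E$ is convex, the system is
symmetrizable \cite{FL}, and the relative entropy method of Dafermos \cite{D79} and DiPerna
\cite{DiP} shows that its smooth solutions are stable. The method uses the quadratic part of $E$
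as a distance, and its task is to bound the rate of change of this distance by the distance
itself. Our aim is to show that in polyconvex thermomechanics this bound needs very little
computation.

We consider a body with Newtonian viscosity $\mu$ and Fourier heat conductivity $k$. Its
deformation gradient $F$, velocity $v$ and temperature $\theta>0$ satisfy
\begin{equation}\label{phys}
\begin{aligned}
\del_t F_{i\alpha}&=\del_\alpha v_i ,\\
\del_t v_i&=\del_\alpha(\Sigma_{i\alpha}+\mu\,\del_\alpha v_i),\\
\del_t\big(\tfrac12|v|^2+e\big)&=\del_\alpha(\Sigma_{i\alpha}v_i+\mu\, v_i\del_\alpha v_i
+k\,\del_\alpha\theta),
\end{aligned}
\end{equation}
with summation over repeated indices. The case $\mu=0$ is thermoelasticity, and the case
$\mu=k=0$ is adiabatic thermoelasticity. The stress $\Sigma$ and the internal energy $e$ derive
from a free energy. Convexity in $F$ is too strong a requirement for elastic solids, and
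following Ball \cite{Ball} the free energy is taken to be polyconvex. That is, it has the form
$\psi(\Phi(F),\theta)$, where $\Phi(F)=(F,\cof F,\det F)\in\R^{19}$ and
\begin{equation}\label{gibbs}
\psi_{\xi\xi}(\xi,\theta)>0,\qquad \psi_{\theta\theta}(\xi,\theta)<0 .
\end{equation}

In the isothermal case, Qin \cite{Qin} and Demoulini, Stuart and Tzavaras \cite{DST01} enlarged
the system by conservation laws for the minors of $F$. Stability results based on this
enlargement are found in \cite{LT,DST12} and \cite[Ch.~V]{Dbook}. Christoforou, Galanopoulou and
Tzavaras \cite{CGT18} extended it to \eqref{phys}. Their main result, \cite[Theorem~4.1]{CGT18},
is the convergence to smooth solutions of adiabatic thermoelasticity as $\mu,k\to0$. They also
prove three companion results, on the limit $\mu\to0$, on weak-strong uniqueness, and on the
limit $k\to0$ for weak solutions. Their proof follows \cite{CT} and has three parts. The enlarged
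system is shown to be symmetrizable, and the passage to conserved variables is inverted to bound
the relative entropy from below. The equations of the two solutions are subtracted and rearranged
into a pointwise identity with a relative flux and four explicit quadratic terms. Finally, each
of these terms is estimated separately. The later works \cite{CGT19,CGT20} on measure-valued
solutions also proceed through an explicit identity and termwise estimates, and we know of no
other proof of the viscous limit.

We prove all four theorems without these three steps. We test the equations of one solution with
the multipliers of the other, and obtain a single remainder $R$, which is never brought to
quadratic form. Its linear part vanishes because the Hessian of the total energy is symmetric
(Lemma~\ref{lem:quad}). At large distances no cancellation is needed, since $R$ grows no faster
than energy plus entropy. One lemma, proved directly in the variables $(\xi,v,\theta)$, shows that
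every function with these two properties is bounded by the relative entropy
(Lemma~\ref{lem:comp}). Some hypotheses of \cite{CGT18} become unnecessary along the way; see
Remarks \ref{rem:4}, \ref{rem:5} and \ref{rem:6}.

The method remains that of relative entropy, and several of its ingredients are borrowed. The
enlarged system and the functional are those of \cite{CGT18}. Writing the functional through the
total energy and the variables $(\xi,v,\eta)$, with $\eta$ the entropy, is as in \cite{CGT20}.
The symmetry we use is the classical one behind \cite{FL,D79}. Testing with arbitrary fields, and
splitting the functional into an isothermal and a thermal part, come from the work of Feireisl
and Novotn\'y \cite{FN} on fluids. Comparison of a relative flux with a relative entropy, near
and far from the reference state, appears in \cite{CT,GKS}. Measuring growth against energy plus
the modulus of the entropy appears in \cite{BF}. What we add is the treatment of the remainder as
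a whole, and the resulting short proof. No theorem from these works is used.

The plan is as follows. Section~\ref{sec2} recalls the enlarged system, and Section~\ref{sec3}
derives the relative entropy balance. The main theorem is proved in Section~\ref{sec4}.
Section~\ref{sec5} treats fixed conductivity and Section~\ref{sec6} treats weak solutions.
Appendix~\ref{app} contains the proof of the comparison lemma.

\section{The augmented system of polyconvex thermoviscoelasticity}\label{sec2}

We work on $Q_T=\T^3\times[0,T]$, and $\int$ without limits means integration over $\T^3$. The
state is
\[
U=(\xi,v,\theta)\in\cO:=\R^{19}\times\R^3\times(0,\infty),\qquad
\xi=(F,\zeta,w)\in\R^{3\times3}\times\R^{3\times 3}\times\R ,
\]
where $\zeta$ and $w$ are independent of $F$. We use the norm
$\|U\|=\max\{|\xi|,|v|,|\theta|\}$. Throughout, $\psi\in C^3(\R^{19}\times(0,\infty))$ satisfies
\eqref{gibbs}, and
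\[
\sigma=\psi_\xi,\qquad \eta=-\psi_\theta,\qquad e=\psi+\theta\eta,\qquad E=\tfrac12|v|^2+e .
\]
The $C^2$ maps $W=(\xi,v,\eta)$ and $\Lambda=(\sigma,v,\theta)$ on $\cO$ satisfy the Gibbs
relation
\begin{equation}\label{dE}
dE=\Lambda\cdot dW .
\end{equation}
Differentiating it gives $D^2E(a,b)=D\Lambda\,a\cdot DW\,b+\Lambda\cdot D^2W(a,b)$. Second
derivatives are symmetric, so
\begin{equation}\label{sym}
D\Lambda\,a\cdot DW\,b=D\Lambda\,b\cdot DW\,a\qquad\text{for all }a,b\in\R^{23}.
\end{equation}

Set $\PB=\frac{\del\Phi^B}{\del F_{i\alpha}}(F)$ and $\Sigma_{i\alpha}=\sigma_B\PB$. The augmented
system of \cite{CGT18} is
\begin{equation}\label{aug}
\begin{aligned}
\del_t\xi^B&=\del_\alpha(\PB v_i),\\
\del_t v_i&=\del_\alpha(\Sigma_{i\alpha}+\mu\,\del_\alpha v_i),\\
\del_t E&=\del_\alpha(\Sigma_{i\alpha}v_i+\mu\,v_i\del_\alpha v_i+k\,\del_\alpha\theta),\\
\del_\alpha F_{i\beta}&=\del_\beta F_{i\alpha},
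\end{aligned}
\end{equation}
with coefficients $\mu=\mu(F,\theta)\ge0$ and $k=k(F,\theta)\ge0$. The entries of $P$ are
constants, the linear expressions $\epsilon_{ijl}\epsilon_{\alpha\beta\gamma}F_{j\beta}$, and
$(\cof F)_{i\alpha}=\frac12\epsilon_{ijl}\epsilon_{\alpha\beta\gamma}F_{j\beta}F_{l\gamma}$. Since
$\epsilon_{\alpha\beta\gamma}$ is antisymmetric, \eqref{aug}$_4$ gives the Piola identity
\begin{equation}\label{piola}
\del_\alpha\PB=0 .
\end{equation}
By mollification, it holds in distributions for every $F\in L^2$ satisfying \eqref{aug}$_4$. It
shows that a smooth solution of \eqref{phys}, with $F$ a gradient, solves \eqref{aug} with
$\xi=\Phi(F)$. The theorems below therefore apply to \eqref{phys} as well.

By a strong solution we mean a classical solution of \eqref{aug} on $Q_T$; less regular solutions
are covered in Section~\ref{sec6}. For a strong solution, \eqref{dE} and \eqref{piola} give
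\[
\del_tE=\del_\alpha(\Sigma_{i\alpha}v_i)+v_i\,\del_\alpha(\mu\,\del_\alpha v_i)+\theta\,\del_t\eta .
\]
Comparing with \eqref{aug}$_3$ we find $\theta\,\del_t\eta=\mu|\nabla v|^2+\dv(k\nabla\theta)$,
that is,
\begin{equation}\label{ent}
\del_t\eta=\dv(kg)+k|g|^2+\frac{\mu}{\theta}|\nabla v|^2,\qquad g:=\frac{\nabla\theta}{\theta}.
\end{equation}
The same computation is valid almost everywhere for Lipschitz solutions when $\mu=k=0$.

\section{The relative entropy balance}\label{sec3}

Fix constants $M,\delta>0$ and the compact set
\[
\Gamma=\{U\in\cO:\ |\xi|\le M,\ |v|\le M,\ \delta\le\theta\le M\}.
\]
Put $d=\delta/2$. The states within distance $d$ of $\Gamma$ form a compact set $K\subset\cO$.

The reference solution is a Lipschitz map $\bar U:Q_T\to\Gamma$ that satisfies
\eqref{aug}$_{1,2,4}$ with $\mu=0$. A bar denotes evaluation at $\bar U$. By \eqref{piola},
\begin{equation}\label{ref}
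\del_t\bar\xi^B=\bar P^B_{i\alpha}\,\del_\alpha\bar v_i,\qquad
\del_t\bar v_i=\bar P^B_{i\alpha}\,\del_\alpha\bar\sigma_B\qquad\text{a.e.}
\end{equation}
Unless stated otherwise, positive constants $c,C$ depend only on $\psi$, $\Gamma$ and the
Lipschitz constant of $\bar U$. They never depend on $U$ or $\mu$, and they depend on $k$ only in
Section~\ref{sec5}.

The relative entropy is
\begin{equation}\label{I}
\begin{aligned}
I=I(U|\bar U)&:=E-\bar E-\bar\Lambda\cdot(W-\bar W)\\
&\phantom{:}=\psi-\bar\psi-\bar\sigma\cdot(\xi-\bar\xi)+\eta\,(\theta-\bar\theta)
+\tfrac12|v-\bar v|^2 .
\end{aligned}
\end{equation}
The second line shows that it is the quantity called $I$ in \cite[Section~4]{CGT18}.

Let $U$ be a strong solution. Since $\del_t\bar E=\bar\Lambda\cdot\del_t\bar W$ by \eqref{dE},
\[
\del_tI=\del_tE-\bar\Lambda\cdot\del_tW-(W-\bar W)\cdot\del_t\bar\Lambda .
\]
We integrate over $\T^3$. The total energy is conserved. Inserting \eqref{aug}$_{1,2}$ and
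\eqref{ent} for $\del_tW$ and integrating by parts, we obtain
\begin{equation}\label{test}
\frac{d}{dt}\int I=\int\Big[\PB\big(v_i\,\del_\alpha\bar\sigma_B+\sigma_B\,\del_\alpha\bar v_i\big)
-(W-\bar W)\cdot\del_t\bar\Lambda+D_\mu+D_k\Big],
\end{equation}
where
\[
D_\mu=\mu\Big(\nabla v:\nabla\bar v-\frac{\bar\theta}{\theta}|\nabla v|^2\Big),\qquad
D_k=k\big(g\cdot\nabla\bar\theta-\bar\theta|g|^2\big).
\]
By \eqref{piola}, $\int\PB\,\del_\alpha(\bar\sigma_B\bar v_i)=0$. Subtracting this from
\eqref{test} gives the relative entropy balance
\begin{equation}\label{bal}
\frac{d}{dt}\int I=\int\big[R+D_\mu+D_k-(\theta-\bar\theta)\,\del_t\bar\eta\big],
\end{equation}
with the remainder
\begin{equation}\label{R}
R:=\PB\big[(v_i-\bar v_i)\,\del_\alpha\bar\sigma_B+(\sigma_B-\bar\sigma_B)\,\del_\alpha\bar v_i\big]
+(\theta-\bar\theta)\,\del_t\bar\eta-(W-\bar W)\cdot\del_t\bar\Lambda .
\end{equation}
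No derivative of $U$ occurs in $R$. For almost every $(x,t)$ we may thus regard $R$ as a function
of the state $U\in\cO$.

\begin{lemma}\label{lem:quad}
If $\|U-\bar U\|\le d$, then $|R|\le C\|U-\bar U\|^2$.
\end{lemma}

\begin{proof}
Let $a=U-\bar U$ and $b=\del_t\bar U$. The segment from $\bar U$ to $U$ lies in $K$, and $b$ is
bounded. Replacing $P$ by $\bar P$ in \eqref{R} changes $R$ by $O(\|a\|^2)$. Hence, by \eqref{ref}
and Taylor's formula,
\begin{align*}
R&=(\Lambda-\bar\Lambda)\cdot\del_t\bar W-(W-\bar W)\cdot\del_t\bar\Lambda+O(\|a\|^2)\\
&=D\Lambda\,a\cdot DW\,b-DW\,a\cdot D\Lambda\,b+O(\|a\|^2),
\end{align*}
with the derivatives taken at $\bar U$. The first two terms cancel by \eqref{sym}.
\end{proof}

\section{The limit of vanishing viscosity and heat conductivity}\label{sec4}

We now impose growth conditions. Fix $p\ge4$ and $q,r,\ell>1$, and write
\[
\rho=|F|^p+|\zeta|^q+|w|^r+\theta^\ell,\qquad N=1+\rho+|v|^2 .
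\]
For the rest of the paper we assume
\begin{gather}
c\rho-C\le e\le C(1+\rho),\label{G1}\\
|\psi_F|+|\psi_\zeta|^{\frac p{p-1}}+|\psi_w|^{\frac p{p-2}}\le C\rho
\quad\text{for all sufficiently large }\rho,\label{G2}\\
|\eta|/\rho\to0\quad\text{as }\rho\to\infty .\label{G3}
\end{gather}
The following comparison lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:comp}
For all $U\in\cO$ and $\bar U\in\Gamma$,
\begin{gather}
|\Sigma|+|P|(1+|v|)\le CN,\label{A1}\\
N+|\eta|\le C(1+I),\label{A2}\\
I\ge c\min\{\|U-\bar U\|,d\}^2 .\label{A3}
\end{gather}
Consequently, if a quantity $f$ satisfies $|f|\le C\|U-\bar U\|^2$ for $\|U-\bar U\|\le d$, and
$|f|\le C(N+|\eta|)$ for all $U$, then $|f|\le C'I$ for all $U$.
\end{lemma}

The derivatives of $\bar U$ are bounded, so \eqref{R} and \eqref{A1} give
\[
|R|\le C\big(|\Sigma|+|P|(1+|v|)+1+|\xi|+|v|+\theta+|\eta|\big)\le C(N+|\eta|).
\]
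Together with Lemmas \ref{lem:quad} and \ref{lem:comp}, this yields
\begin{equation}\label{RI}
|R|\le CI .
\end{equation}
We can now prove the main theorem. We write $\mathcal I(t)=\int I(U(x,t)|\bar U(x,t))\,dx$.

\begin{theorem}\label{thm:main}
Assume \eqref{gibbs} and \eqref{G1}--\eqref{G3}. Let $\bar U:Q_T\to\Gamma$ be a Lipschitz solution
of adiabatic thermoelasticity, that is, of \eqref{aug} with $\mu=k=0$. Let $U$ be a strong
solution of \eqref{aug} with coefficients $\mu,k\ge0$. Then, for $t\in[0,T]$,
\begin{equation}\label{est}
\mathcal I(t)\le e^{Ct}\Big(\mathcal I(0)+\frac14\int_0^t\!\!\int
\frac{\mu\theta\,|\nabla\bar v|^2+k\,|\nabla\bar\theta|^2}{\bar\theta}\Big).
\end{equation}
If in addition
\begin{equation}\label{muk}
\mu\theta\le C_0\,\mu_0\,(1+|e|),\qquad k\le C_0\,k_0\,(1+|e|),
\end{equation}
then, with $C$ depending also on $T$ and $C_0$,
\begin{equation}\label{rate}
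\sup_{t\in[0,T]}\mathcal I(t)\le C\,\mathcal I(0)+C(\mu_0+k_0)\big(1+\mathcal I(0)\big).
\end{equation}
In particular, $\sup_{[0,T]}\mathcal I\to0$ as $\mu_0,k_0\to0$, provided that $\mathcal I(0)\to0$.
\end{theorem}

\begin{proof}
By \eqref{ent}, $\del_t\bar\eta=0$. Completing squares gives
\begin{equation}\label{squares}
D_\mu\le\frac{\mu\theta\,|\nabla\bar v|^2}{4\bar\theta},\qquad
D_k\le\frac{k\,|\nabla\bar\theta|^2}{4\bar\theta}.
\end{equation}
Insert \eqref{RI} and \eqref{squares} in \eqref{bal}. Gronwall's lemma then gives \eqref{est}.

Next, by \eqref{G1}, conservation of energy and \eqref{A2},
\begin{equation}\label{energy}
\int\big(1+|e(t)|\big)\le C+C\int E(t)\le C+C\int E(0)\le C\int N(0)\le C\big(1+\mathcal I(0)\big).
\end{equation}
Under \eqref{muk}, the double integral in \eqref{est} is therefore at most
$C(\mu_0+k_0)(1+\mathcal I(0))$. This proves \eqref{rate}.
\end{proof}

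\begin{remark}\label{rem:4}
Theorem~\ref{thm:main} contains \cite[Theorem~4.1]{CGT18}. There, the left side of \eqref{G2} is
assumed to be $o(\rho)$, the bounds \eqref{muk} are assumed with $|e|$ in place of $1+|e|$, and
$\bar U$ is smooth. The weaker condition \eqref{G2} admits, for example,
$\psi=|F|^4+|F|^2+|\zeta|^2+w^2-\frac12\theta^2$, with $p=4$ and $q=r=\ell=2$. We also make no
assumption on the smoothness of $\psi$ up to $\theta=0$.
\end{remark}

\section{The zero-viscosity limit at fixed heat conductivity}\label{sec5}

Here the reference solution conducts heat, and the last term in \eqref{bal} no longer vanishes.
We fix a locally Lipschitz function $k=k(F,\theta)>0$ such that
\begin{equation}\label{kk}
k+\frac{\theta^2}{k}\le C_0(1+|e|).
\end{equation}

\begin{theorem}\label{thm:heat}
Assume \eqref{gibbs}, \eqref{G1}--\eqref{G3} and \eqref{kk}. Let $\bar U:Q_T\to\Gamma$ be a $C^2$
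solution of \eqref{aug} with conductivity $k$ and zero viscosity. Let $U$ be a strong solution
with conductivity $k$ and viscosity $\mu\ge0$. Then, for $t\in[0,T]$,
\begin{equation}\label{est2}
\mathcal I(t)\le e^{Ct}\Big(\mathcal I(0)+\frac14\int_0^t\!\!\int
\frac{\mu\theta\,|\nabla\bar v|^2}{\bar\theta}\Big).
\end{equation}
If $\mu\theta\le C_0\mu_0(1+|e|)$ and $\mathcal I(0)\to0$ as $\mu_0\to0$, then
$\sup_{[0,T]}\mathcal I\to0$.
\end{theorem}

\begin{proof}
We have $\bar\theta\,\del_t\bar\eta=\dv(\bar k\nabla\bar\theta)$. Integration by parts gives
\[
-\int(\theta-\bar\theta)\,\del_t\bar\eta
=\int\bar k\,\nabla\bar\theta\cdot\nabla\frac{\theta}{\bar\theta}
=\int\bar k\theta\,\bar g\cdot(g-\bar g).
\]
Since $D_k=-k\bar\theta\,g\cdot(g-\bar g)$,
\[
D_k+\bar k\theta\,\bar g\cdot(g-\bar g)
=-k\bar\theta\,|g-\bar g|^2+(\bar k\theta-k\bar\theta)\,\bar g\cdot(g-\bar g)
\le\frac{|\bar g|^2}{4\bar\theta}\,f,\qquad f:=\frac{(\bar k\theta-k\bar\theta)^2}{k}.
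\]
For $\|U-\bar U\|\le d$ we have $f\le C\|U-\bar U\|^2$, because $k$ is Lipschitz and bounded away
from zero on $K$. For all $U$ we have $f\le C(\theta^2/k+k)\le CN$, by \eqref{kk} and \eqref{G1}.
Lemma~\ref{lem:comp} gives $f\le CI$. Now \eqref{est2} follows from \eqref{bal}, \eqref{RI}, the
first inequality in \eqref{squares} and Gronwall's lemma. The convergence follows from
\eqref{energy}.
\end{proof}

\begin{remark}\label{rem:5}
This contains \cite[Theorem~5.1]{CGT18}, whose proof also uses the local Lipschitz continuity of
$k$. The positive lower bound on $\theta$ assumed there is not needed.
\end{remark}

\section{Entropy weak solutions and weak-strong uniqueness}\label{sec6}

The equations for $U$ were used only through a single test function, so the argument extends to
weak solutions. As in \cite{CGT19}, the energy balance is needed only in integrated form.

\begin{definition}\label{def}
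Let $N(U^0)+|\eta(U^0)|\in L^1(\T^3)$. A measurable map $U:Q_T\to\cO$ is an \emph{entropy weak
solution} of \eqref{aug} with data $U^0$ if:
\begin{enumerate}
\item $N\in L^\infty(0,T;L^1(\T^3))$, and $\eta$, $\mu\nabla v$, $\mu|\nabla v|^2/\theta$, $kg$,
$k|g|^2$ belong to $L^1(Q_T)$, where terms with a zero coefficient are omitted;
\item the equations \eqref{aug}$_{1,2,4}$, and \eqref{ent} with $\ge$ in place of $=$, hold in
distributions, with initial values $W(U^0)$;
\item $\int E(t)\le\int E(U^0)$ for almost every $t$.
\end{enumerate}
\end{definition}

A distributional solution of \eqref{aug}$_3$ satisfies (3) with equality. The definition therefore
includes the entropy weak solutions of \cite[Theorems 6.1 and 7.1]{CGT18}. Such solutions are
defined up to null sets, so statements about $\mathcal I(t)$ refer to almost every $t$. We set
$\mathcal I(0)=\int I(U^0|\bar U(0))$.

\begin{theorem}\label{thm:weak}
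Theorem~\ref{thm:main} holds for entropy weak solutions $U$, and so does Theorem~\ref{thm:heat} if
$\nabla\theta\in L^1(Q_T)$. In particular, under the hypotheses of Theorem~\ref{thm:main} on
$\psi$ and $\bar U$:
\begin{enumerate}
\item[(a)] If $\mu=k=0$, then $\mathcal I(t)\le e^{Ct}\mathcal I(0)$. Thus $U^0=\bar U(0)$ a.e.\
implies $U=\bar U$ a.e.
\item[(b)] If $\mu=0$, $k\le C_0k_0(1+|e|)$ and $\mathcal I(0)\to0$ as $k_0\to0$, then
$\operatorname{ess\,sup}_{[0,T]}\mathcal I\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{A1} and Definition~\ref{def}(1), all densities, fluxes and sources in
Definition~\ref{def}(2) are integrable. By mollification, Lipschitz test functions are therefore
allowed, both there and in \eqref{piola}. Let $\chi(s)$ equal $1$ for $s\le t$, equal $0$ for
$s\ge t+h$, and be affine in between. Test the three balance laws for $W$ with $\chi\bar\Lambda$,
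whose last component $\chi\bar\theta$ is nonnegative. Letting $h\to0$, we get for almost every $t$
\[
\Big[\int\bar\Lambda\cdot W\Big]_0^t\ge\int_0^t\!\!\int\Big[W\cdot\del_t\bar\Lambda
-\PB\big(v_i\,\del_\alpha\bar\sigma_B+\sigma_B\,\del_\alpha\bar v_i\big)-D_\mu-D_k\Big].
\]
Now $I=E-\bar\Lambda\cdot W+(\bar\Lambda\cdot\bar W-\bar E)$, and
$\del_t(\bar\Lambda\cdot\bar W-\bar E)=\bar W\cdot\del_t\bar\Lambda$ by \eqref{dE}. Using
Definition~\ref{def}(3), we obtain the time integral of \eqref{test}, and hence of \eqref{bal},
with $\le$ in place of $=$.

The bounds \eqref{RI}, \eqref{squares} and $f\le CI$ are pointwise, and \eqref{energy} uses only
Definition~\ref{def}(3). The integration by parts in Section~\ref{sec5} is valid when
$\nabla\theta\in L^1(Q_T)$. Since $\mathcal I\in L^1(0,T)$, the integral form of Gronwall's lemma
completes both proofs as before. The uniqueness in (a) follows from \eqref{A3}.
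\end{proof}

\begin{remark}\label{rem:6}
Parts (a) and (b), with \eqref{est}, contain Theorems 6.1 and 7.1 of \cite{CGT18}. The restriction
$q,r\ge2$ made there is not needed. If $\psi$ extends to a $C^1$ function up to $\theta=0$, then
the value $\theta=0$ may be allowed in (a), because \eqref{A1}--\eqref{RI} extend by continuity.
\end{remark}

\appendix
\section{Proof of the comparison lemma}\label{app}

The sets $\{\rho\le\rho_0\}$ are bounded but not compact, since $\theta$ may approach $0$. On
these sets we use the monotonicity provided by \eqref{gibbs}.

\smallskip
\textbf{Step 1.} We prove \eqref{A1}. Let \eqref{G2} hold for $\rho\ge\rho_0$. Choose $L$ so large
that every shift of $\{\rho\le\rho_0\}$ by $\pm L$ in a coordinate $\xi^B$ lies in
$\{\rho\ge\rho_0\}$. On the shifted sets $\rho$ is bounded, and hence so is $\sigma$, by
\eqref{G2}. Since $\sigma_B$ increases with $\xi^B$, it is bounded on $\{\rho\le\rho_0\}$ too. The
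left side of \eqref{G2} is thus at most $CN$ everywhere. By Young's inequality and $p\ge4$,
\[
|\Sigma|\le C\big(|\psi_F|+|\psi_\zeta||F|+|\psi_w||F|^2\big)\le CN,\qquad
|P|(1+|v|)\le C\big(1+|F|^4+|v|^2\big)\le CN .
\]

\textbf{Step 2.} We prove \eqref{A2}. Let $\eta^+=\max\{\eta,0\}$. For every $\varepsilon>0$,
\begin{equation}\label{eps}
\eta^++|\xi|+|v|\le\varepsilon N+C_\varepsilon .
\end{equation}
For $\xi$ and $v$ this is Young's inequality. For $\eta^+$ it follows from \eqref{G3} outside some
set $\{\rho\le\rho_1\}$. Inside that set $\xi$ is bounded and
$\eta(\xi,\theta)\le\eta(\xi,\rho_1^{1/\ell})$, because $\eta_\theta>0$. Now \eqref{I}, \eqref{G1}
and $-\eta=|\eta|-2\eta^+$ give
\[
I\ge E-\bar\theta\eta-C(1+|\xi|+|v|)\ge cN+\delta|\eta|-C(1+\eta^++|\xi|+|v|),
\]
and \eqref{A2} follows from \eqref{eps} with $\varepsilon$ small.

\smallskip
\textbf{Step 3.} We prove \eqref{A3}. Write $\xi-\bar\xi=\lambda n$ with $\lambda\ge0$ and
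$|n|=1$. By \eqref{I}, $I=\frac12|v-\bar v|^2+I_1+I_2$, where
\begin{align*}
I_1&=\psi(\xi,\bar\theta)-\bar\psi-\bar\sigma\cdot(\xi-\bar\xi)
=\int_0^\lambda(\lambda-s)\,\psi_{\xi\xi}(\bar\xi+sn,\bar\theta)\,n\cdot n\,ds,\\
I_2&=\psi(\xi,\theta)-\psi(\xi,\bar\theta)+\eta\,(\theta-\bar\theta)
=\int_{\bar\theta}^{\theta}(s-\bar\theta)\,\eta_\theta(\xi,s)\,ds .
\end{align*}
Both are nonnegative by \eqref{gibbs}. Let $m\in(0,1]$ be a lower bound for $\psi_{\xi\xi}$ and
$\eta_\theta$ on the compact set $K$. In each integral keep only the part within distance $d$ of
the starting point. This gives $I_1\ge\frac m2\min\{\lambda,d\}^2$ and, when $\lambda\le d$,
$I_2\ge\frac m2\min\{|\theta-\bar\theta|,d\}^2$. Hence \eqref{A3} holds with $c=m/2$.

\smallskip
\textbf{Step 4.} Let $f$ be as in the lemma. If $\|U-\bar U\|\le d$, then $|f|\le C'I$ by
\eqref{A3}. Otherwise $I\ge cd^2$ by \eqref{A3}, and \eqref{A2} gives
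$|f|\le C(1+I)\le C'I$. \qed

\end{document}
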